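\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Inversion of the spherical means transform in corners of arbitrary opening, with bounded detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem, posed by thermo- and photoacoustic tomography, of finding a function $f$ from its spherical means centered on the boundary of a corner. Kunyansky's formulas cover the planar angles $\pi/N$ and the octant, and they need the whole unbounded boundary to recover $f$. We express the Radon projections of $f$ through the data for every convex cone in every dimension. In 2D the formula is elementary for all angles. For a pointed cone a bounded part of the boundary suffices. In 2D we also reach the optimal size of the detector: from two segments of equal length, meeting at any angle, $f$ is reconstructed explicitly, exactly and stably in the whole triangle that they span. No larger part of the corner admits a stable reconstruction.
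\end{abstract}

\section{Introduction}

In thermo- and photoacoustic tomography a pulse of radiation creates an excess pressure $f$ in the tissue, and detectors spread over a surface record the resulting sound. If the speed of sound is constant, the records carry the same information as the integrals of $f$ over spheres centered at the detectors. Explicit expressions for $f$ in terms of these integrals are known for special surfaces. These include spheres, planes, cylinders and ellipsoids \cite{FPR,XW,Halt}, and a few polygons and polyhedra related to reflection groups \cite{Kcube}.

A simple way to partially enclose an object is to assemble flat arrays of detectors into a corner. Kunyansky \cite{Kcorner} treated the planar angles $\pi/N$, $N=2,3,\dots$, and the octant in 3D. He recovered the Radon projections of the odd extension of $f$. His method relies on a finite reflection group, which restricts the angle. It also requires infinite detectors: with data cut off at any finite distance from the vertex, his formulas miss an open set of directions.

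For a bounded open surface, one can hope for a stable reconstruction only in the \emph{visible region}, formed by the points through which every line meets the surface \cite{XWAK,SU}. On compact subsets of this region there are approximate methods \cite{Kopen}, and general iterative methods whose rate depends on a non-explicit stability constant \cite{HN}. Do and Kunyansky \cite{DK} recovered the Radon projections exactly from bounded open surfaces. Their formulas are explicit for truncated circles and spheres; other surfaces require the solution of a scattering problem. They also need the support of $f$ to stay well away from the opening. In their first planar geometry, for instance, the margin is half the width of the opening. Eller, Hoskins and Kunyansky \cite{EHK} gave an explicit procedure for open surfaces that is exact up to a smooth error.

In this paper we remove both restrictions of \cite{Kcorner}. For an arbitrary convex cone in $\mathbb{R}^d$ we find the Radon projections of $f$ as an eigenfunction series (Theorem~\ref{T:cone}). In 2D the series sums to a closed form for every angle (Theorem~\ref{T:wedge}). If the cone is pointed, all projections can be computed from a bounded part of its boundary (Theorem~\ref{T:trunc}).

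Our main result, Theorem~\ref{T:main}, disposes of the margin in 2D. For two equal segments with a common endpoint it gives an exact and stable inversion in the entire visible region, which is a triangle. The last step of this inversion is either an expansion in prolate spheroidal functions or a geometric series with ratio $1/3$, whatever the angle and the support. To our knowledge such a formula was not available even for the right angle. In dimensions $d\geq3$ we bound the optimal size of the detector from both sides, but we do not determine it.

\section{Preliminaries}

\subsection{Formulation of the problem}

Let $Q\neq\mathbb{R}^d$, $d\geq2$, be an open convex cone with vertex at the origin. Put
\[
\Sigma=Q\cap\mathbb{S}^{d-1},\qquad \Sigma'=\mathbb{S}^{d-1}\setminus\overline{\Sigma},\qquad S_R=\{y\in\partial Q:\ |y|\leq R\}.
\]
By convexity, $\Sigma$ and $\Sigma'$ have Lipschitz boundary. Let $\beta$ be the angular diameter of $\Sigma$. In 2D this is the opening angle, and for the octant $\beta=\pi/2$. The cone is called pointed if $\beta<\pi$.

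The initial pressure $f$ has compact support in $Q\cap B(0,r_0)$, and the pressure solves
\[
p_{tt}=\Delta p\ \text{ in }(0,\infty)\times\mathbb{R}^d,\qquad p(0,\cdot)=f,\quad p_t(0,\cdot)=0.
\]
We set $p=0$ for $t<0$. The data are the values of $p(t,y)$ for $y$ in $\partial Q$ or in $S_R$. From them we wish to find $f$, or its Radon projections
\[
\mathcal{R}f(t,\omega)=\int f(x)\,\delta(t-x\cdot\omega)\,dx=\mathcal{R}f(-t,-\omega).
\]
We assume that $f$ is smooth. Nothing is lost by this: convolving the data in $t$ with an even mollifier produces the data of a mollification of $f$.

It is convenient to parametrize spheres by the square of the radius:
\[
m(y,\sigma)=\int f(x)\,\delta(|x-y|^2-\sigma)\,dx .
\]
The mean of $f$ over the sphere of radius $r$ about $y$ is a constant multiple of $\int_0^1p(rv,y)(1-v^2)^{(d-3)/2}dv$. Hence $m(y,\sigma)$ is known once $p(t,y)$ is known for $t\leq\sqrt\sigma$. In 2D,
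\begin{equation}
m(y,\sigma)=2\int_0^{\sqrt\sigma}\frac{p(t,y)\,dt}{\sqrt{\sigma-t^2}}. \label{E:abel}
\end{equation}

\subsection{Outline of the approach}

Outside $Q$ the wave has zero initial data and known boundary values, and its far field is the Radon transform of $f$. This link with the exterior problem also underlies \cite{DK,EHK}. For a cone the exterior problem can be solved by separation of variables, as in the diffraction theory of Cheeger and Taylor \cite{CT}. We do this in Section~\ref{S:radon}.

Finite speed of propagation lets one discard remote detectors, but it leaves a margin. Section~\ref{S:hull} therefore uses two other ideas. First, if both $m$ and its normal derivative are known on a convex surface with a flat opening, the missing contribution of the opening is an operator of norm at most $1/2$. Second, in 2D the normal derivative on all of $S_R$ can be computed from the values of $m$ on $S_R$ alone.

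\section{Reconstruction of Radon projections}\label{S:radon}

\subsection{General cones}

Let $\varphi_k$ be a real orthonormal basis of Dirichlet eigenfunctions of the spherical Laplacian in $\Sigma'$, with $-\Delta_{\mathbb S}\varphi_k=\lambda_k\varphi_k$. Put
\[
a=\frac{d-2}{2},\qquad \nu_k=\sqrt{\lambda_k+a^2}>a .
\]
The derivative $\partial_n\varphi_k$ along the normal pointing into $\Sigma'$ is defined by Green's formula
\begin{equation}
\int_{\partial\Sigma}w\,\partial_n\varphi_k=\int_{\Sigma'}\varphi_k(\Delta_{\mathbb S}+\lambda_k)w
=\int_{\Sigma'}(\lambda_k\varphi_kw-\nabla\varphi_k\cdot\nabla w). \label{E:green}
\end{equation}
The last integral depends only on the boundary values of $w$. Replacing $w$ by their harmonic extension shows that it is at most $C\lambda_k\max_{\partial\Sigma}|w|$ in absolute value.

Let $P$ be the time integral of $p$ of order $a$. Thus $P=p$ in 2D, and otherwise
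\[
P(t,y)=\frac1{\Gamma(a)}\int_0^t(t-s)^{a-1}p(s,y)\,ds .
\]
From the data we form $P_k(t,\rho)=\int_{\partial\Sigma}P(t,\rho\zeta)\,\partial_n\varphi_k(\zeta)\,d\zeta$ and
\begin{align}
c_k(t)=\frac{(2\pi)^{d/2}}{\pi\nu_k}\int_0^\infty\rho^a\bigg[&\int_0^\pi P_k(\rho\cos\psi-t,\rho)\sin(\nu_k\psi)\sin\psi\,d\psi \nonumber\\
&+\sin(\pi\nu_k)\int_0^\infty P_k(-\rho\cosh\eta-t,\rho)\,e^{-\nu_k\eta}\sinh\eta\,d\eta\bigg]d\rho. \label{E:ck}
\end{align}
We will show that these are the coefficients of $\mathcal{R}f(t,\cdot)$ in the basis $\varphi_k$.

We first check convergence. We have $P(t,y)=0$ for $t\leq|y|-r_0$. For larger $t$, the standard decay estimate $|p|\leq C(1+t)^{-(d-1)/2}$ gives
\begin{equation}
|P(t,y)|\leq C(1+|y|)^{-a-1/2}(t-|y|+r_0)^a. \label{E:decay}
\end{equation}
The two integrands in (\ref{E:ck}) vanish unless, respectively,
\begin{equation}
\rho(1-\cos\psi)<r_0-t,\qquad \rho(1+\cosh\eta)<r_0-t. \label{E:supports}
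\end{equation}
So the first term, integrated in $\psi$, is $O((1+\rho)^{-3/2})$. The second, integrated in $\rho$, is $O(e^{-\nu_k\eta})$. Both double integrals converge absolutely, with bounds polynomial in $\lambda_k$, and $c_k$ is continuous.

Now fix $\kappa>0$ and let $u(x)=\int_0^\infty e^{-\kappa t}p(t,x)\,dt$. Since $(\kappa^2-\Delta)u=\kappa f$,
\[
u(x)=\Big(\frac{\kappa}{2\pi}\Big)^{d/2}\int |x-z|^{-a}K_a(\kappa|x-z|)f(z)\,dz .
\]
Here and below $I_\nu$, $K_\nu$ are the modified Bessel functions \cite{Watson}. Recall that $I_\nu(z)\sim e^z/\sqrt{2\pi z}$ and $K_\nu(z)\sim e^{-z}\sqrt{\pi/(2z)}$ as $z\to\infty$. Therefore, uniformly in $\omega$,
\begin{equation}
\lim_{r\to\infty}\frac{r^au(r\omega)}{K_{\nu_k}(\kappa r)}=\Big(\frac{\kappa}{2\pi}\Big)^{d/2}\int_{\mathbb R}e^{\kappa t}\,\mathcal{R}f(t,\omega)\,dt. \label{E:far}
\end{equation}

Put $u_k(r)=\int_{\Sigma'}u(r\omega)\varphi_k(\omega)\,d\omega$ and $g_k(r)=\int_{\partial\Sigma}u(r\zeta)\,\partial_n\varphi_k(\zeta)\,d\zeta$. As $f$ vanishes outside $Q$, formula (\ref{E:green}) yields
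\[
-u_k''-\frac{d-1}{r}u_k'+\Big(\kappa^2+\frac{\lambda_k}{r^2}\Big)u_k=\frac{g_k}{r^2},\qquad g_k=O\big((1+r)^{-a-1/2}e^{-\kappa r}\big).
\]
The homogeneous solutions are spanned by $r^{-a}I_{\nu_k}(\kappa r)$ and $r^{-a}K_{\nu_k}(\kappa r)$, and only the zero solution is bounded on $(0,\infty)$. Hence
\begin{equation}
u_k(r)=r^{-a}\int_0^\infty I_{\nu_k}\big(\kappa\min(r,\rho)\big)K_{\nu_k}\big(\kappa\max(r,\rho)\big)g_k(\rho)\,\rho^{a-1}d\rho, \label{E:uk}
\end{equation}
because both sides are bounded solutions (near $r=0$ one uses $\nu_k>a$).

Multiply (\ref{E:uk}) by $r^a/K_{\nu_k}(\kappa r)$ and let $r\to\infty$. The range $\rho>r$ contributes $O(r^{-2})$. By (\ref{E:far}) we obtain
\begin{equation}
\int_{\mathbb R}e^{\kappa t}\int_{\Sigma'}\mathcal{R}f(t,\omega)\varphi_k(\omega)\,d\omega\,dt
=\Big(\frac{2\pi}{\kappa}\Big)^{d/2}\int_0^\infty I_{\nu_k}(\kappa\rho)\,g_k(\rho)\,\rho^{a-1}d\rho. \label{E:laplace}
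\end{equation}

To return to the time domain we use Schl\"afli's formula \cite{Watson}, followed by an integration by parts:
\begin{align}
\pi I_\nu(z)&=\int_0^\pi e^{z\cos\psi}\cos\nu\psi\,d\psi-\sin\pi\nu\int_0^\infty e^{-z\cosh\eta-\nu\eta}d\eta \label{E:schlafli}\\
&=\frac z\nu\bigg[\int_0^\pi e^{z\cos\psi}\sin\nu\psi\,\sin\psi\,d\psi+\sin\pi\nu\int_0^\infty e^{-z\cosh\eta-\nu\eta}\sinh\eta\,d\eta\bigg]. \nonumber
\end{align}
For real $v$ we have $\int e^{\kappa t}P_k(\rho v-t,\rho)\,dt=e^{\kappa\rho v}\kappa^{-a}g_k(\rho)$. By (\ref{E:decay}), the same integral of $|P_k|$ is $O((1+\rho)^{-a-1/2}e^{-\kappa\rho(1-v)})$, so Fubini's theorem applies to (\ref{E:ck}). It shows that $\int e^{\kappa t}c_k(t)\,dt$ equals the right side of (\ref{E:laplace}) for all $\kappa>0$. Uniqueness of the Laplace transform now gives our first result.

\begin{theorem}\label{T:cone}
Let $Q\neq\mathbb{R}^d$ be an open convex cone, $d\geq2$, and let $f\in C_0^\infty(Q)$. For every $t\in\mathbb{R}$,
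\begin{equation}
\mathcal{R}f(t,\omega)=\sum_kc_k(t)\varphi_k(\omega)\quad\text{in }L^2(\Sigma'), \label{E:series}
\end{equation}
where $c_k$ is computed from the values of $p$ on $\partial Q$ by (\ref{E:ck}).
\end{theorem}

Since $Q\cap(-Q)=\emptyset$, the set $\Sigma'\cup(-\Sigma')$ is dense in the sphere. The remaining projections thus follow by evenness and continuity. For the corners of \cite{Kcorner}, the projections of the odd extension are signed sums of those of $f$.

\subsection{2D case}

Let $Q$ be bounded by the rays with unit directions $\zeta_1,\zeta_2$. The arc $\Sigma'$ has length $L=2\pi-\beta$; we put $\nu=\pi/L$. For $\omega\in\Sigma'$ let $\gamma_j$ be the distance from $\zeta_j$ to $\omega$ along $\Sigma'$, so that $\gamma_1+\gamma_2=L$. Then $\nu_k=k\nu$ and $\varphi_k=\sqrt{2/L}\,\sin k\nu\gamma_1$. In terms of the integrals
\[
W_j(t,v)=\int_0^\infty p(\rho v-t,\rho\zeta_j)\,d\rho,\qquad v<1,
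\]
the general term of (\ref{E:series}) is
\begin{align*}
\frac4L\sum_{j=1}^2\sin k\nu\gamma_j\bigg[&\int_0^\pi W_j(t,\cos\psi)\sin\psi\,\sin k\nu\psi\,d\psi\\
&+\sin k\nu\pi\int_0^\infty W_j(t,-\cosh\eta)\,e^{-k\nu\eta}\sinh\eta\,d\eta\bigg].
\end{align*}
We sum over $k$ in the sense of distributions in $\omega$. Because $\pi\leq L<2\pi$, the first line gives the sine series on $(0,L)$ of the integrable function $2(\sin\gamma)_+W_j(t,\cos\gamma)$. For the second line we use $1+2\sum_{k\geq1}e^{-ks}\cos k\theta=\sinh s/(\cosh s-\cos\theta)$, which produces the kernel
\[
D(\gamma,\eta)=\frac{\sinh\nu\eta}{L}\bigg[\frac1{\cosh\nu\eta-\cos\nu(\pi-\gamma)}-\frac1{\cosh\nu\eta-\cos\nu(\pi+\gamma)}\bigg].
\]
This is a kernel of Sommerfeld's type, familiar from diffraction by a wedge \cite{Fried}. Uniformly in $\gamma$, it is $O(1/\eta)$ near zero and $O(e^{-\nu\eta})$ at infinity. Also $W_j(t,-\cosh\eta)=O(1/\cosh\eta)$. So the sum is continuous in $\omega$, and the identity holds pointwise.

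\begin{theorem}\label{T:wedge}
Let $Q$ be a planar angle of any opening $\beta\in(0,\pi]$, and let $f\in C_0^\infty(Q)$. For all $t\in\mathbb{R}$ and $\omega\in\Sigma'$,
\[
\mathcal{R}f(t,\omega)=\sum_{j=1}^2\bigg[2(\sin\gamma_j)_+W_j(t,\cos\gamma_j)+\int_0^\infty D(\gamma_j,\eta)\,W_j(t,-\cosh\eta)\sinh\eta\,d\eta\bigg].
\]
\end{theorem}

\subsection{Truncated data}

We return to arbitrary $d$. Following an idea of \cite{DK}, we combine finite speed of propagation with the evenness of $\mathcal{R}f$. Let $\mu(\omega)=\max_{\zeta\in\overline\Sigma}\zeta\cdot\omega$. Fix $t$ with $|t|<r_0$, and consider the directions for which
\begin{equation}
R\,(1-\mu(\omega))>r_0-t. \label{E:good}
\end{equation}
They form an open subset of $\Sigma'$. Suppose it is not empty, and let $\chi$ be a test function supported in it. Define $\psi_0\in(0,\pi)$ by $R(1-\cos\psi_0)=r_0-t$. The distance from $\supp\chi$ to $\Sigma$ then exceeds $\psi_0$.

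We claim that the range $\rho>R$ in (\ref{E:ck}) contributes nothing to $\sum_kc_k(t)\langle\chi,\varphi_k\rangle$. By (\ref{E:supports}), in this range the second integrand vanishes, and the first one vanishes unless $\psi<\psi_0$. The coefficients $\langle\chi,\varphi_k\rangle$ decay faster than any power of $\lambda_k$, so we may sum under the integral sign. The data are then paired with the normal derivative of
\[
w(\psi,\cdot)=\sum_k\frac{\sin\nu_k\psi}{\nu_k}\langle\chi,\varphi_k\rangle\varphi_k .
\]
This function solves $w_{\psi\psi}=(\Delta_{\mathbb S}-a^2)w$ in $\Sigma'$, with zero boundary values and initial data $(0,\chi)$. By finite speed of propagation it vanishes near $\partial\Sigma$ for $\psi<\psi_0$. The claim follows.

Finally, $\mu(\omega)+\mu(-\omega)=\max_{\zeta,\zeta'\in\overline\Sigma}(\zeta-\zeta')\cdot\omega\leq2\sin(\beta/2)$. If (\ref{E:good}) fails for both $(t,\omega)$ and $(-t,-\omega)$, adding the two reversed inequalities gives $R(1-\sin(\beta/2))\leq r_0$. We arrive at

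\begin{theorem}\label{T:trunc}
Let $f\in C_0^\infty(Q\cap B(0,r_0))$ and $|t|<r_0$. Restrict the integration in (\ref{E:ck}) to $\rho\leq R$. Then the series (\ref{E:series}) converges to $\mathcal{R}f(t,\cdot)$ in the sense of distributions on the set (\ref{E:good}). If $Q$ is pointed and
\[
R>\frac{r_0}{1-\sin(\beta/2)},
\]
this recovers all Radon projections of $f$ from $p(t,y)$, $y\in S_R$, $0\leq t\leq R+r_0$.
\end{theorem}

\section{Reconstruction in the whole triangle}\label{S:hull}

\subsection{A surface with a flat opening}

Let $T\subset\mathbb{R}^d$ be a bounded convex domain with outer normal $n$, and let $f\in C_0^\infty(T)$. Suppose that $\partial T$ consists of a flat face $F$ and the rest, $S$. In this subsection we use coordinates $x=(x',x_d)$ in which $F\subset\{x_d=0\}$ and $T\subset\{x_d>0\}$, and we write $x^*=(x',-x_d)$. Assume that on $S$ we know, besides $m$, the function
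\begin{equation}
m^\perp(y,\sigma)=\int f(z)\,n(y)\cdot(y-z)\,\delta(|z-y|^2-\sigma)\,dz=-\frac12\int_0^\sigma\frac{\partial m}{\partial n}(y,\sigma')\,d\sigma'. \label{E:perp}
\end{equation}

We start from a version of Green's representation (compare \cite{XW,Kcube}). For $A\subset\partial T$ and $x\in\mathbb{R}^d$ define the filtered backprojection
\begin{equation}
B_A(x)=\frac1{4\pi^d}\int_{\mathbb R}|\tau|^{d-1}\int_A\int_{\mathbb R}\big[n\cdot(y-x)\,m+m^\perp\big](y,\sigma)\,e^{i\tau(\sigma-|x-y|^2)}\,d\sigma\,dy\,d\tau. \label{E:B}
\end{equation}
The inner integral decays rapidly in $\tau$, since $m$ and $m^\perp$ are smooth and compactly supported in $\sigma$.

\begin{proposition}\label{P:closed}
$B_{\partial T}=f$ everywhere in $\mathbb{R}^d$.
\end{proposition}

\begin{proof}
Put $\Phi=|z-y|^2-|x-y|^2$. The inner integral in (\ref{E:B}) equals $\int f(z)\,n\cdot(2y-x-z)e^{i\tau\Phi}dz$. Since $(2y-x-z)\cdot\nabla_y\Phi=\Phi$,
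\[
|\tau|^{d-1}\operatorname{div}_y\big[(2y-x-z)e^{i\tau\Phi}\big]=2\,\partial_\tau\big(\tau|\tau|^{d-1}e^{i\tau\Phi}\big).
\]
By the divergence theorem, the part of $B_{\partial T}$ with $|\tau|<\Lambda$ is
\[
\frac{\Lambda^d}{2\pi^d}\sum_\pm\int_T\int f(z)e^{\pm i\Lambda\Phi}dz\,dy=\frac12\sum_\pm e^{\mp is\Delta}\,\mathbf{1}_T\,e^{\pm is\Delta}f,\qquad s=\frac1{4\Lambda}.
\]
Here $e^{is\Delta}$ is the unitary Schr\"odinger group. As $\Lambda\to\infty$, the right side tends to $\mathbf{1}_Tf=f$ in $L^2$.
\end{proof}

The function
\begin{equation}
f_0(x)=B_S(x)-B_S(x^*),\qquad x_d>0, \label{E:f0}
\end{equation}
is known. By Proposition~\ref{P:closed}, $f(x)-f_0(x)=B_F(x)-B_F(x^*)$. For $y\in F$ we have $|x-y|=|x^*-y|$ and $n\cdot(y-x)=x_d$. So $m^\perp$ cancels from this difference, and
\begin{equation}
f-\tfrac12Xf=f_0,\qquad Xf(x)=\frac{x_d}{\pi^d}\int_{\mathbb R}|\tau|^{d-1}\int_F\int f(z)e^{i\tau\Phi}\,dz\,dy\,d\tau. \label{E:X}
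\end{equation}

To understand $X$ we straighten the spheres centered on $F$, a device used for arc means in \cite{Pal}. Let $\mathcal{H}=L^2(\{x_d>0\},dx/x_d)$. For $g\in\mathcal{H}$ define a function $g^\flat$ on $\mathbb{R}^d$ by
\[
g^\flat(x',|x|^2)=\frac{g(x)}{2x_d},\qquad g^\flat(x',w)=0\ \text{ for }w\leq|x'|^2 .
\]
Since $dx'dw=2x_d\,dx$, the map $g\mapsto\sqrt2\,g^\flat$ is an isometry of $\mathcal{H}$ into $L^2(\mathbb{R}^d)$. In the new variables $e^{i\tau\Phi}$ is a plane wave with frequency $(-2\tau y',\tau)$, and the volume element of these frequencies is $(2|\tau|)^{d-1}dy'd\tau$. The Fourier inversion formula gives
\[
Xg(x)=2x_d\,(\Pi g^\flat)(x',|x|^2),
\]
where $\Pi$ is the Fourier multiplier by the indicator of the double cone $\{(-2\tau y',\tau):y\in F,\ \tau\in\mathbb{R}\}$. Thus $X$ is a compression of an orthogonal projection, and $0\leq X\leq I$ on $\mathcal{H}$.

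It follows that $Y=\mathbf{1}_T(2X-I)$ has norm at most $1$. Restricted to $T$, equation (\ref{E:X}) reads $f=\frac43\mathbf{1}_Tf_0+\frac13Yf$. Iterating it, we obtain

\begin{proposition}\label{P:third}
For every $f\in C_0^\infty(T)$,
\begin{equation}
f=\frac43\sum_{k=0}^\infty3^{-k}\,Y^k(\mathbf{1}_Tf_0). \label{E:third}
\end{equation}
The sum of the first $j$ terms differs from $f$ by at most $3^{-j}\|f\|_{\mathcal H}$ in the norm of $\mathcal{H}$.
\end{proposition}

In 2D one can also solve (\ref{E:X}) without iterations. Let $F=[-l,l]\times\{0\}$. To $g\in\mathcal{H}$ assign the axially symmetric function $G(z)=g(z_1,\varrho)/\varrho$ on $\mathbb{R}^3$, where $\varrho^2=z_2^2+z_3^2$. Then $\|G\|_{L^2}^2=2\pi\|g\|_{\mathcal H}^2$. Let $\tilde g(\lambda,v)$ be the Fourier transform of $G$ at a frequency of length $\lambda$ with first component $\lambda v$. Recall \cite{SP} that the operator
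\[
Z_\lambda\Psi(v)=\int_{-1}^1\frac{\sin l\lambda(v-v')}{\pi(v-v')}\,\Psi(v')\,dv'
\]
on $L^2(-1,1)$ has an orthonormal eigenbasis of prolate spheroidal functions $\Psi_{j,\lambda}$, with eigenvalues $e_j(\lambda)\in(0,1)$.

\begin{proposition}\label{P:prolate}
If $d=2$, then for almost every $\lambda>0$
\begin{equation}
\tilde f(\lambda,\cdot)=\sum_j\frac{\langle\tilde f_0(\lambda,\cdot),\Psi_{j,\lambda}\rangle}{1-e_j(\lambda)/2}\,\Psi_{j,\lambda}. \label{E:prolate}
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{E:X}) it suffices to show that $X$ acts on $\tilde g(\lambda,\cdot)$ as $Z_\lambda$. Take $g$ smooth with compact support in the open half-plane. Let $E(\tau,y)=\int g(x)e^{i\tau|x-(y,0)|^2}dx$. Written as an integral over $\mathbb{R}^3$, it has modulus $C|\tau|^{-3/2}|e^{is\Delta}G(y,0,0)|$, where $s=1/(4\tau)$. Plancherel's theorem, applied first to $g^\flat$ and then in $s$, gives
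\begin{align*}
\langle Xg,g\rangle_{\mathcal H}&=C_1\int_{-l}^l\int_{\mathbb R}|E|^2|\tau|\,d\tau\,dy=C_2\int_{-l}^l\int_{\mathbb R}|e^{is\Delta}G(y,0,0)|^2ds\,dy\\
&=C_3\int_0^\infty\lambda^3\int_{-l}^l\Big|\int_{-1}^1\tilde g(\lambda,v)e^{i\lambda yv}dv\Big|^2dy\,d\lambda
=C_4\int_0^\infty\langle Z_\lambda\tilde g,\tilde g\rangle\,\lambda^2d\lambda .
\end{align*}
The constants do not depend on $l$. As $l\to\infty$, both $X$ and $Z_\lambda$ tend strongly to the identity, so $\|g\|_{\mathcal H}^2=C_4\int\|\tilde g(\lambda,\cdot)\|^2\lambda^2d\lambda$. The two bounded operators therefore have the same quadratic form on a dense subspace of $\mathcal{H}$, and they coincide.
\end{proof}

\subsection{The normal derivative in 2D}\label{S:normal}

Let $Q$ be a planar angle with $\beta<\pi$, and let $f\in C_0^\infty(Q\cap B(0,R))$. We now compute $m^\perp$ on $S_R$ from $m$ on $S_R$.

Let $\zeta$ be either of $\zeta_1,\zeta_2$. Put $\xi=x\cdot\zeta$, and let $h$ be the distance from $x$ to the line $\mathbb{R}\zeta$. This line misses $\supp f$. For a weight $w$ write
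\[
[w](\rho,\sigma)=\int f(x)\,w\,\delta(|x-\rho\zeta|^2-\sigma)\,dx,\qquad 0\leq\rho\leq R .
\]
These integrals vanish unless $0<\sigma<4R^2$. We know $m(\rho,\sigma)=[1]$, and we want $m^\perp(\rho,\sigma)=[h]$.

Polynomial weights in $\xi$ are obtained by differentiation. Indeed, $\partial_\rho m=2\partial_\sigma[\xi-\rho]$ and $\partial_\rho[\xi-\rho]=-m+2\partial_\sigma[(\xi-\rho)^2]$. On the circle of integration $h^2=\sigma-(\xi-\rho)^2$. Hence
\begin{equation}
m^\parallel:=[\xi-\rho]=\frac12\int_0^\sigma\partial_\rho m\,d\sigma',\qquad
M:=\partial_\sigma[h^2]=\frac m2+\sigma\partial_\sigma m-\frac14\int_0^\sigma\partial_\rho^2m\,d\sigma'. \label{E:moments}
\end{equation}

Weights with a simple pole are obtained by integrating along a pencil of circles. The mechanism is that of differentiated backprojection in X-ray tomography \cite{NCP}.

\begin{proposition}\label{P:pencil}
Let $b$ be real with $(b-\rho)^2>\sigma$, and put $\sigma_b(s)=\sigma+(s-\rho)(s+\rho-2b)$. For $w=1$ and for $w=h^2$,
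\[
\frac d{ds}\bigg(\Big[\frac w{b-\xi}\Big](s,\sigma_b(s))\bigg)=-2\,(\partial_\sigma[w])(s,\sigma_b(s)).
\]
\end{proposition}

\begin{proof}
We have $(b-s)^2-\sigma_b(s)=(b-\rho)^2-\sigma>0$, so no circle of the pencil meets the line $\xi=b$. Moreover,
\[
|x-s\zeta|^2-\sigma_b(s)=|x-\rho\zeta|^2-\sigma+2(s-\rho)(b-\xi).
\]
Differentiating the delta function in $s$ produces the factor $2(b-\xi)$, which cancels the pole.
\end{proof}

We will slide every circle along its pencil until the center reaches the vertex. There both sides of the angle can be used. For $0<r<R$, let $U_r$ be the harmonic function in the disc $|x|<r$ with boundary values $f$. The relations
\[
b=\frac12\Big(q+\frac{r^2}q\Big),\qquad q=b-\sgn(b)\sqrt{b^2-r^2}
\]
match the values $0<|q|<r$ with the values $|b|>r$. On the circle $|x|=r$ we have $|x-q\zeta|^2=2q(b-\xi)$. Also $r^2-q^2=2q(b-q)$. Poisson's formula therefore reads
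\begin{equation}
\pi U_r(q\zeta)=(b-q)\Big[\frac1{b-\xi}\Big](0,r^2). \label{E:poisson}
\end{equation}
If $q>0$, the pencil $\sigma_b(s)=r^2+s^2-2bs$ shrinks to a point at $s=q$, and this point lies on the detector. Integrating Proposition~\ref{P:pencil} over $0\leq s\leq q$ and putting $s=vq$, we find
\begin{equation}
\pi U_r(q\zeta)=(r^2-q^2)\int_0^1(\partial_\sigma m)\big(vq,(1-v)(r^2-vq^2)\big)\,dv,\qquad 0<q<r. \label{E:radii}
\end{equation}

So $U_r$ is known on the two radii with directions $\zeta_1,\zeta_2$. It vanishes on the arc $r\Sigma'$, because $f$ does. Hence it is known on the whole boundary of the sector of the disc lying outside $Q$. In the variables $\eta=\log(r/|x|)$ and $\gamma_1$ this sector is a half-strip of width $L$. Odd reflection in $\eta$ and Poisson's formula for bounded harmonic functions in a strip give, for $\omega\in\Sigma'$,
\begin{equation}
U_r(re^{-\eta}\omega)=\frac1{2L}\sum_{j=1}^2\int_{\mathbb R}\frac{\sin\nu\gamma_j\ \sgn(\eta')\,U_r(re^{-|\eta'|}\zeta_j)}{\cosh\nu(\eta-\eta')-\cos\nu\gamma_j}\,d\eta'. \label{E:strip}
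\end{equation}
Since $\beta<\pi$, we may take $\omega=-\zeta$. This supplies $U_r(q\zeta)$ for $-r<q<0$.

On the circle $|x|=r$ we have $h^2/(b-\xi)=b+\xi-(b-q)^2/(b-\xi)$. By (\ref{E:poisson}), the quantity
\begin{equation}
V(r^2,b):=\Big[\frac{h^2}{b-\xi}\Big](0,r^2)=b\,m(0,r^2)+m^\parallel(0,r^2)-\pi(b-q)\,U_r(q\zeta) \label{E:V}
\end{equation}
is thus known for $0<r<R$ and all $|b|>r$. If the first argument of $V$ lies outside $(0,R^2)$, then $V=0$, because the circle is empty or misses $\supp f$. For this reason no data beyond $S_R$ are needed.

It remains to express $h$ through weights with a simple pole. For $|v|<1$,
\[
\int_0^\infty\Big(\frac1{\cosh\eta-v}+\frac1{\cosh\eta+v}\Big)d\eta=\int_0^\infty\frac{2\,d(\sinh\eta)}{\sinh^2\eta+1-v^2}=\frac\pi{\sqrt{1-v^2}} .
\]
Put $b_\pm=\rho\pm\sqrt\sigma\cosh\eta$ and $v=(\xi-\rho)/\sqrt\sigma$. On the part of the circle $|x-\rho\zeta|^2=\sigma$ lying in $Q$ we get
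\[
h=\frac1\pi\int_0^\infty\Big(\frac{h^2}{b_+-\xi}-\frac{h^2}{b_--\xi}\Big)d\eta .
\]
We integrate this against $f$, and apply Proposition~\ref{P:pencil} with $w=h^2$ on $0\leq s\leq\rho$. The outcome is

\begin{proposition}\label{P:normal}
Let $0<\beta<\pi$ and $f\in C_0^\infty(Q\cap B(0,R))$. On each side of the angle, for $0<\rho\leq R$ and $0<\sigma<4R^2$,
\begin{equation}
m^\perp(\rho,\sigma)=\frac1\pi\sum_\pm\pm\int_0^\infty\bigg[V\big(\sigma_{b_\pm}(0),b_\pm\big)-2\int_0^\rho M\big(s,\sigma_{b_\pm}(s)\big)\,ds\bigg]d\eta. \label{E:normal}
\end{equation}
The functions $M$ and $V$ are computed from the values of $m$ on $S_R$ by (\ref{E:moments}) and (\ref{E:radii})--(\ref{E:V}). They are set to zero when the squared radius lies outside $(0,4R^2)$ and $(0,R^2)$, respectively.
\end{proposition}

\subsection{Stability}

From now on, in 2D, $T$ is the open triangle with vertices $0$, $R\zeta_1$, $R\zeta_2$, and $S=S_R$. Since $T\subset B(0,R)$, Propositions~\ref{P:normal} and~\ref{P:third} reconstruct every $f\in C_0^\infty(T)$. We now verify that the formulas remain bounded on perturbed data, which need not come from any $f$.

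Let $\mathcal{D}$ be the space of pairs of $C^2$ functions on $[0,R]\times[0,4R^2]$, one for each side, that agree at $\rho=0$ and vanish at $\sigma=0$. It carries the $C^2$ norm. Fix $\chi\in C_0^\infty(T)$ with $0\leq\chi\leq1$. If $\chi f=f$, we may multiply (\ref{E:X}) by $\chi$ instead of $\mathbf{1}_T$, and (\ref{E:third}) becomes
\begin{equation}
f=\frac43\sum_{k=0}^\infty3^{-k}\big(\chi(2X-I)\big)^k(\chi f_0). \label{E:smooth}
\end{equation}

\begin{proposition}\label{P:stable}
Formulas (\ref{E:normal}), (\ref{E:f0}) and (\ref{E:smooth}) define a bounded linear operator from $\mathcal{D}$ to $H^{-1}(\mathbb{R}^2)$.
\end{proposition}

\begin{proof}
Take data of norm $1$. By (\ref{E:moments}), $m^\parallel$ and $M$ are bounded. The right side of (\ref{E:radii}) is Lipschitz in $q$, and at $q=0$ it equals $m(0,r^2)$ on both sides of the angle. So the boundary values in (\ref{E:strip}) differ from $m(0,r^2)/\pi$ by at most $C\min(1,e^{-\eta'})$. For $\omega=-\zeta$ the two kernels in (\ref{E:strip}) have total mass $1$ and are $O(e^{-\nu|\eta-\eta'|})$, where $\nu<1$. Consequently
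\[
|\pi U_r(q\zeta)-m(0,r^2)|\leq C(|q|/r)^\nu,\qquad 0<|q|<r .
\]
Write $V=qm+m^\parallel+(b-q)(m-\pi U_r)$. As $|q|/r\leq r/|b|$ and $|b-q|\leq|b|$, we get $|V|\leq C(1+|b|^{1-\nu})$.

In (\ref{E:normal}), the term with $V$ is present only if $2\rho|b_\pm|=|\sigma_{b_\pm}(0)-\sigma+\rho^2|\leq4R^2$. It is therefore $O(\rho^{\nu-1})$. Further,
\[
\sigma_{b_\pm}(s)=\sigma+(\rho-s)^2\pm2(\rho-s)\sqrt\sigma\cosh\eta
\]
can lie in $(0,4R^2)$ only when $e^\eta\leq5R^2/((\rho-s)\sqrt\sigma)$. Altogether,
\[
|m^\perp(\rho,\sigma)|\leq C\rho^{\nu-1}\log\frac{5R^2}{\rho\sqrt\sigma}.
\]
Thus $m$ and $m^\perp$, extended by zero in $\sigma$, are bounded in $L^1((0,R);L^2(\mathbb{R}))$.

The filter $|\tau|$ in (\ref{E:B}) maps $L^2(\mathbb{R})$ to $H^{-1}(\mathbb{R})$. The map $g\mapsto\chi(x)g(|x-y|^2)$ is bounded from $H^{-1}(\mathbb{R})$ to $H^{-1}(\mathbb{R}^2)$. The bound is uniform for $y$ in $S_R$ and in its mirror image, since these sets avoid $\supp\chi$. Hence $\|\chi f_0\|_{H^{-1}}\leq C$.

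Finally, pass from $g$ to $g^\flat$, which is a smooth change of variables near $\supp\chi$. Give $H^{-1}$ the equivalent norm $\|(1-\varepsilon^2\Delta)^{-1/2}g^\flat\|_{L^2}$. The multiplier $2\Pi-I$ is an isometry for this norm. By duality, multiplication by $\chi$ has norm at most $1+C\varepsilon$. For small $\varepsilon$ the series (\ref{E:smooth}) converges geometrically.
\end{proof}

In the opposite direction there is the well-known visibility obstruction \cite{XWAK,SU}. We include the short argument.

\begin{proposition}\label{P:invisible}
Let $d\geq2$, and suppose that some line through $x_0\in Q$ misses $S_R$. Then, whatever $k$ and $C$ are, the estimate $\|f\|_{H^{-k}}\leq C\|m\|_{C^k(S_R\times\mathbb{R})}$ fails for some smooth $f$ supported in any given neighborhood of $x_0$.
\end{proposition}

\begin{proof}
Let $\omega$ be the direction of the line. Take $f=\chi_0(x)e^{i\lambda x\cdot\omega}$, where $\chi_0\neq0$ has small support near $x_0$. On that support $x-y$ is never parallel to $\omega$ for $y$ near $S_R$. So the phase $x\cdot\omega$ has no critical points on the spheres of integration. As $\lambda\to\infty$, $m$ and all its derivatives decay faster than any power of $\lambda$, whereas $\|f\|_{H^{-k}}\geq c\lambda^{-k}$.
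\end{proof}

In 2D this applies to every $x_0\in Q\setminus\overline T$: take the line parallel to the open side of $T$. Combining Propositions~\ref{P:third}, \ref{P:prolate} and \ref{P:normal}--\ref{P:invisible}, we obtain the main result.

\begin{theorem}\label{T:main}
Let $Q$ be a planar angle of any opening $\beta\in(0,\pi)$, let $R>0$, and let $T$ be the interior of the convex hull of $S_R$. Every $f\in C_0^\infty(T)$ is reconstructed exactly from $p(t,y)$, $y\in S_R$, $0\leq t\leq2R$, as follows.
\begin{enumerate}
\item Compute $m$ by (\ref{E:abel}) and $m^\perp$ by (\ref{E:normal}).
\item Compute the backprojection $f_0$ by (\ref{E:B}) and (\ref{E:f0}).
\item Find $f$ from the expansion (\ref{E:prolate}), or from the series (\ref{E:third}), whose relative error in $\mathcal{H}$ after $j$ terms is at most $3^{-j}$.
\end{enumerate}
In the form (\ref{E:smooth}), the reconstruction is a bounded operator from $\mathcal{D}$ to $H^{-1}$. On any open subset of $Q$ that strictly contains $T$, no reconstruction is bounded from $C^k$ to $H^{-k}$, for any $k$.

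In particular, for functions supported in $Q\cap B(0,r_0)$ the formulas apply whenever $R\geq r_0/\cos(\beta/2)$, and this bound cannot be lowered.
\end{theorem}

\subsection{Higher dimensions}

Proposition~\ref{P:third} holds for all $d$, and with somewhat larger detectors the normal derivative can be taken from (\ref{E:uk}). Suppose that $Q$ lies in the circular cone with unit axis $e$ and half-angle $\alpha<\pi/2$. Let $R\geq r_0+r_0/\cos\alpha$ and $r<r_0/\cos\alpha$.

Recall that $K_\nu(z)=\int_0^\infty e^{-z\cosh\eta}\cosh\nu\eta\,d\eta$. Together with (\ref{E:schlafli}), this shows that for $\rho>r$ the product $I_{\nu_k}(\kappa r)K_{\nu_k}(\kappa\rho)$ is the Laplace transform of an explicit kernel supported in $t\geq\rho-r$. The data at distance $\rho$ vanish for $t\leq\rho-r_0$. So the part $\rho>R$ of (\ref{E:uk}) is the Laplace transform of a function that vanishes for $t\leq2R-r-r_0$, and in particular for $t\leq r+r_0$.

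The data on $S_R$ thus give all coefficients of $p(t,r\omega)$, $\omega\in\Sigma'$, for $t\leq r+r_0$. Spheres about $r\omega$ of radius greater than $r+r_0$ miss $\supp f$. Hence $m(x,\sigma)$ is known for all $\sigma$ when $x\notin\overline Q$ and $|x|<r_0/\cos\alpha$. By (\ref{E:perp}) this yields $m^\perp$ on the lateral boundary of $T=Q\cap\{x\cdot e<r_0\}$, and $T$ contains $\supp f$.

\begin{corollary}\label{C:high}
If $R\geq r_0+r_0/\cos\alpha$, then every $f\in C_0^\infty(Q\cap B(0,r_0))$ is reconstructed from the data on $S_R$ by (\ref{E:uk}), (\ref{E:perp}), (\ref{E:f0}) and (\ref{E:third}).
\end{corollary}

On the other hand, $R\geq r_0/\cos(\beta/2)$ is necessary for stability in every dimension. If this inequality fails, choose $R'>R$ and $\zeta,\zeta'\in\Sigma$ so that the midpoint of $R'\zeta$ and $R'\zeta'$ lies in $B(0,r_0)$. The line through these two points can meet $\overline{B(0,R)}$ only between them, hence only inside $Q$. It therefore misses $S_R$, and Proposition~\ref{P:invisible} applies.

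\section{Concluding remarks}

We have extended the reconstruction of Radon projections from the reflection corners of \cite{Kcorner} to all convex cones, and have shown that bounded detectors suffice when the cone is pointed. In 2D our formulas work with the shortest possible $S_R$. Several points remain open.

\begin{itemize}
\item For $d\geq3$ there is a gap between the necessary radius and the radius at which our formulas apply. For the octant these are $\sqrt2\,r_0$ and, by Corollary~\ref{C:high}, $(1+\sqrt3)\,r_0$. For a circular cone they are $r_0/\cos\alpha$ and $r_0+r_0/\cos\alpha$. We have no analog of Propositions~\ref{P:normal} and~\ref{P:stable} in these dimensions.

\item Section~\ref{S:normal} needs both radii of the disc $|x|<r$ to lie on the detector. For two segments of different lengths, the argument does not cover the part of the triangle whose distance from the vertex exceeds the shorter length.

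\item The formulas have not been tested numerically.
\end{itemize}

\end{document}
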